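\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{ex}[theorem]{Example}
\newenvironment{example}{\begin{ex}\em}{\end{ex}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.\ }}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\Mah}{\mathsf M}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Rat}{{\bf RationalPoint}}

\begin{document}

\title{Rational points of optimal height\\ in convex semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
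\noindent Let $Y\subset\bR^k$ be a convex set described by $s$ integer
polynomials of degree at most $d$ with coefficients of absolute value at most
$2^\tau$. Safey El Din and Zhi showed that if $Y$ contains a rational point,
then it contains one of bit size $\tau d^{O(k^3)}$. We determine the correct
order of growth: there is such a point of logarithmic height at most
$(26d)^k(\tau+d\log_2(k+1))$, and there are sets that require
$\frac14\tau(d/2)^k$. We also show that a rational point can be found, or shown
not to exist, with $\tau^{O(1)}(sd)^{O(k)}$ bit operations, and that the
decision problem can be solved in polynomial space. This improves the known
bounds for solving linear matrix inequalities over $\bQ$ and for recognizing
sums of squares of rational polynomials.
\end{abstract}

\section{Introduction}

An exact certificate produced by convex optimization is usually a rational
point in a convex semi-algebraic set. For example, a polynomial is a sum of
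squares over $\bQ$ exactly when it has a rational positive semidefinite Gram
matrix \cite{PW}. When the set has an interior point, rounding produces a
rational point \cite{PP}. Otherwise its affine hull may be irrational, and there
may be no rational point at all. Scheiderer \cite{Sch} showed that this
happens for Gram matrices. It is therefore natural to ask how large the smallest
rational point can be, and how hard it is to decide whether there is one.

Suppose that the set lies in $\bR^k$ and is described by $s$ polynomials of
degree at most $d$ whose coefficients are integers of absolute value at most
$2^\tau$. A nonempty set defined by strict inequalities contains a rational
point of bit size $\tau d^{O(k)}$ \cite[Thm.~4.1.2]{BPR96}. For arbitrary convex
sets, Khachiyan and Porkolab \cite{KP} extended Lenstra's theorem \cite{Len} and
proved the bound $\tau d^{O(k^4)}$ for integer points. Building on their work,
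Safey El Din and Zhi \cite{SZ} gave an algorithm for rational points that uses
$\tau^{O(1)}(sd)^{O(k^3)}$ bit operations and has output of size
$\tau d^{O(k^3)}$. Guo, Safey El Din, and Zhi \cite{GSZ} treated linear matrix
inequalities by a separate method. To our knowledge, these are the best
published bounds for rational points. Repeated powering gives a lower bound of
$\tau d^{k-1}$, which leaves the exponent of $d$ undetermined between $k-1$
and~$O(k^3)$.

We show that this exponent is exactly $k$. Theorem~\ref{thm:main} gives the
upper bound $(26d)^k(\tau+d\log_2(k+1))$ for the logarithmic height, and
Proposition~\ref{prop:lower} gives the lower bound $\frac14\tau(d/2)^k$. For
$\tau\geq d$, the two agree up to a factor $C^k$ with $C$ an absolute constant.
Theorem~\ref{thm:alg} gives an algorithm with cost $\tau^{O(1)}(sd)^{O(k)}$,
which has the same form as the cost of finding a real point in \cite{BPR96}.
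Theorem~\ref{thm:pspace} places the decision problem in polynomial space.

As in \cite{KP,SZ}, we pass to smaller and smaller rational subspaces. The
difficulty is that each step multiplies the size of the coefficients, and there
can be $k$ steps. We replace the affine hull of the set by the average of its
Galois conjugates. If the hull has codimension $c$, this removes $c$ variables
at once, and we prove that it multiplies the size by at most $(10d)^c$. The
codimensions add up to at most $k$, so the total loss is at most $(10d)^k$.

The tools in this proof come from earlier work. Averaging over conjugates was
applied to sums of squares by Hillar \cite{Hil}. Real points on singular sets
are obtained as limits of critical points of a deformation in
\cite{BPR96,RRS,Hau}. Perturbing a resultant by pure powers is due to Canny
\cite{Can}, and Jeronimo, Perrucci, and Tsigaridas \cite{JPT} used deformed
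resultants and the estimates of Sombra \cite{Som} to bound minima of
polynomials.

The subsections below fix notation and recall what we need about heights,
resultants, and quantifier elimination. Section~\ref{Sec:Rational} proves the
upper bound and presents the algorithms. Section~\ref{Sec:Examples} contains the
lower bound and the applications.

\subsection{Formulas, sizes, and heights}

Logarithms have base $2$. For a polynomial $P$, let $\|P\|$ be the sum of the
absolute values of its coefficients.

A {\em formula} in $k$ variables is a Boolean combination of sign conditions on
polynomials $P_1,\dots,P_s\in\bZ[x_1,\dots,x_k]$. We say that it has {\em degree
$d$ and size $T$} if
$$d\geq2,\qquad \deg P_i\leq d,\qquad \|P_i\|\leq2^T,\qquad T\geq d\log(k+1).$$
If all coefficients have absolute value at most $2^\tau$, one can take
$T=\tau+d\log(k+1)$. For $k\geq1$, the definition implies
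\begin{equation}\label{eq:size}
\binom{k+d}{d}\leq(k+1)^d\leq2^T,\qquad 2\leq d\leq T,\qquad 2d\leq2^T.
\end{equation}

Let $\phi=(\phi_1,\dots,\phi_k):\bR^f\to\bR^k$ be an affine map with rational
coefficients whose least common denominator is $q$. Its {\em height} is
$$h(\phi)=\log\max\{q,\|q\phi_1\|,\dots,\|q\phi_k\|\}.$$
For $f=0$, this is the usual logarithmic height of a rational point. Direct
substitution shows that
\begin{equation}\label{eq:subst}
h(\phi\circ\psi)\leq h(\phi)+h(\psi),\qquad
\|q^d\,P\circ\phi\|\leq2^{d\,h(\phi)}\|P\|\quad\hbox{if }\deg P\leq d.
\end{equation}

\subsection{Conjugates and Mahler measure}

For an algebraic number $\alpha$, let $\av(\alpha)\in\bQ$ be the arithmetic mean
of its conjugates. It equals ${\rm Tr}_{K/\bQ}(\alpha)/[K:\bQ]$ for every number
field $K$ containing $\alpha$. Hence $\av$ is $\bQ$-linear and is the identity
on $\bQ$. We apply it to polynomials coefficient by coefficient. The result is
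the mean of the distinct conjugates of the polynomial.

For a nonzero polynomial $G$ with complex coefficients, let $|G|_\bT$ be the
maximum of $|G|$ on the unit torus, and let $\Mah(G)\leq|G|_\bT$ be its Mahler
measure, the geometric mean of $|G|$ on that torus. By Cauchy's formula, every
coefficient of $G$ has absolute value at most $|G|_\bT$. The Mahler measure is
multiplicative, it is at least $1$ if $G$ has integer coefficients, and it
bounds the absolute value of every coefficient if $\deg G\leq1$ \cite{Mah}.

\subsection{Resultants}

Let $\Gamma_0,\dots,\Gamma_c$ be forms in $c+1$ variables of positive degrees
$e_0,\dots,e_c$, and let $E=e_0\cdots e_c$. Their resultant is an integer
polynomial in their coefficients, homogeneous of degree $E/e_i$ in those of
$\Gamma_i$. It vanishes exactly when the forms have a common zero in
$\bP^c(\bC)$ \cite[Chap.~3]{CLO}. By \cite[Lemma~1.3]{Som},
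\begin{equation}\label{eq:sombra}
|\Res(\Gamma_0,\dots,\Gamma_c)|\leq\prod_{i=0}^c\|\Gamma_i\|^{E/e_i}.
\end{equation}

\subsection{Quantifier elimination}

The following two results are used only for the algorithms and in
Section~\ref{Sec:Quant}. In running times, an evaluation of the Boolean function
underlying a formula counts as one operation. The first result combines
quantifier elimination \cite[Thm.~1.3.1]{BPR96} with real root isolation and
factorization over $\bQ$ \cite{LLL}.

\begin{proposition}\label{prop:qe}
Let $S\subset\bR^n$ be defined by a formula with $s$ polynomials, degree $d$,
and size $T$. The image of $S$ under a coordinate function can be computed, as a
union of points and intervals, with $T^{O(1)}(sd)^{O(n)}$ bit operations. Each
finite endpoint $\alpha$ is given by an isolating interval and by its minimal
polynomial, which has degree $d^{O(n)}$ and coefficients of bit size
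$Td^{O(n)}$. In particular, $\bigl|\log|\alpha|\bigr|\leq Td^{O(n)}$ if
$\alpha\neq0$.
\end{proposition}

The second is the parallel version of Renegar \cite[Thms.~1.1 and~1.2]{Ren}.

\begin{proposition}\label{prop:par}
Consider a first-order formula with a bounded number of quantifier blocks,
$n\geq2$ variables in all, and $s$ polynomials of degree at most $d$ with
coefficients of bit size at most $\tau$. Its quantifiers can be eliminated in
parallel time $(n\log(sd\tau))^{O(1)}$, plus the time for parallel calls to its
Boolean function, using $\tau^{O(1)}(sd)^{n^{O(1)}}$ processors. The resulting
polynomials have degree $(sd)^{n^{O(1)}}$ and coefficients of bit size
$\tau(sd)^{n^{O(1)}}$.
\end{proposition}

\section{Rational points in a convex set}\label{Sec:Rational}

We work in the following setting. The set need not be closed or bounded.

\begin{assumption}\label{assume}
Let $k\geq1$ and let $Y\subset\bR^k$ be a convex set defined by a formula $\Phi$
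with polynomials $P_1,\dots,P_s$, degree $d$, and size $T$.
\end{assumption}

Convexity enters the height bound through one fact: a nonempty convex set has an
interior point relative to its affine hull. This gives a local equation for the
hull that has low degree and small integer coefficients.

\begin{lemma}\label{lemma:hull}
With Assumption~\ref{assume}, suppose that $Y\neq\emptyset$ and let $B$ be its
affine hull. There are a nonnegative polynomial $F\in\bZ[x]$, with
$\deg F\leq2d$ and $\|F\|\leq2^{3T}$, and an open set $O\subset\bR^k$ meeting
$B$, such that $\{x\in O~|~F(x)=0\}=B\cap O$.
\end{lemma}

\begin{proof}
Among the $P_i$ that vanish identically on $B$, take a maximal linearly
independent family, and let $F$ be the sum of their squares. By (\ref{eq:size}),
there are at most $2^T$ terms, so $\|F\|\leq2^{3T}$. Since $Y$ has interior in
$B$, there is a point $x^*\in Y$ at which none of the remaining $P_i$, those not
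identically zero on $B$, vanishes. Let $O$ be a neighborhood of $x^*$ on which
they keep their signs. If $x\in O$ and $F(x)=0$, then every $P_i$ has the same
sign at $x$ as at $x^*$. Thus $x\in Y\subset B$. Conversely, $F$ vanishes
on~$B$.
\end{proof}

The main result is as follows.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{assume} holds and that $Y\cap\bQ^k\neq\emptyset$.
Let $f$ be the dimension of the affine hull of $Y\cap\bQ^k$.
\begin{enumerate}
\item This hull is the image of a rational affine map $\psi:\bR^f\to\bR^k$ with
$h(\psi)\leq(10d)^{k-f}\,T$.
\item The set $Y$ contains a rational point $x$ with $h(x)\leq(26d)^k\,T$.
\end{enumerate}
\end{theorem}

If $B$ has codimension $c$, then after reordering the coordinates it is a graph
$y=\ell(t)$, where $y\in\bR^c$. For suitable fixed $t$, Lemma~\ref{lemma:hull}
makes $\ell(t)$ an isolated minimizer of a polynomial in only $c$ variables.
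This is why the cost of one step is exponential in $c$ rather than in $k$. The
minimizer may be a degenerate critical point, so we first perturb the critical
equations, keeping $t$ as a parameter.

\begin{lemma}\label{lemma:crit}
Let $c,e,m\geq1$, and let $F,g\in\bZ[t,y]$, where $t=(t_1,\dots,t_f)$ and
$y=(y_1,\dots,y_c)$, satisfy $\deg F\leq e$ and $\deg g\leq m$. There is a
nonzero polynomial $G\in\bZ[t,v]$ with $\deg_vG\leq e^c$ and
\begin{equation}\label{eq:G}
\log|G|_\bT\leq c\,m\,e^{c-1}\log(1+e\|F\|)+e^c\log(1+\|g\|)
\end{equation}
that has the following property. Let $t\in\bR^f$, let $U\subset\bR^c$ be compact
and nonempty, and suppose that all minimizers of $F(t,\cdot)$ over $U$ are
interior points of $U$. Then $G(t,g(t,y^*))=0$ for one of these minimizers
$y^*$.
\end{lemma}

\begin{proof}
Homogenize with respect to $y$, using a new variable $y_0$, the polynomials
$$v-g(t,y)\quad\hbox{in degree }m,\qquad
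\frac{\partial F}{\partial y_i}(t,y)+\epsilon y_i^e\quad\hbox{in degree }e
\quad(1\leq i\leq c).$$
Call the resulting forms $\Gamma_0,\dots,\Gamma_c$, and let
$\mathcal R\in\bZ[\epsilon,t,v]$ be their resultant. It has degree at most $e^c$
in $v$.

We check that $\mathcal R\neq0$. Take $\epsilon=1$ and $t=0$. Since
$\partial F/\partial y_i$ has degree less than $e$, the form $\Gamma_i$
restricts to $y_i^e$ on the hyperplane $y_0=0$. The common zero set of
$\Gamma_1,\dots,\Gamma_c$ therefore misses this hyperplane, so it is finite. If
$v$ is not a value of $g$ on that finite set, then $\mathcal R(1,0,v)\neq0$.

Let $G(t,v)$ be the coefficient of the lowest power of $\epsilon$ occurring in
$\mathcal R$. Cauchy's formula gives $|G|_\bT\leq|\mathcal R|_\bT$. When
$\epsilon,t,v$ lie on the unit torus, we have $\|\Gamma_0\|\leq1+\|g\|$ and
$\|\Gamma_i\|\leq1+e\|F\|$ for $i\geq1$. So (\ref{eq:G}) follows from
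(\ref{eq:sombra}).

Now fix $t$ and $U$. For $\epsilon>0$, let $y_\epsilon$ minimize
$$F(t,y)+\frac{\epsilon}{e+1}\sum_{i=1}^cy_i^{e+1}$$
over $U$. Along some sequence $\epsilon\to0$, these points converge to a point
$y^*$, which minimizes $F(t,\cdot)$ over $U$. As $y^*$ is interior, the
$y_\epsilon$ in this sequence are eventually interior, and hence are critical
points. For them, $\mathcal R(\epsilon,t,g(t,y_\epsilon))=0$. Divide by the
lowest power of $\epsilon$ in $\mathcal R$ and pass to the limit.
\end{proof}

The next lemma is the step that reduces the dimension.

\begin{lemma}\label{lemma:mean}
With Assumption~\ref{assume}, suppose that $Y\neq\emptyset$ and that its affine
hull $B$ has codimension $c\geq1$. Split the coordinates as
$(t,y)\in\bR^{k-c}\times\bR^c$ in any way for which $B$ is a graph $y=\ell(t)$.
Then $\ell$ has algebraic coefficients. Put
$$\phi(t)=(t,\av(\ell)(t)),\qquad Y'=\phi^{-1}(Y),\qquad T'=(10d)^c\,T.$$
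\begin{enumerate}
\item The map $\phi$ sends $Y'\cap\bQ^{k-c}$ onto $Y\cap\bQ^k$.
\item We have $h(\phi)\leq T'/2$. Substituting $\phi$ into $\Phi$ and clearing
denominators gives a formula of degree $d$ and size $T'$ for the convex set
$Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=2d$, and take $F$ and $O$ from Lemma~\ref{lemma:hull}. Fix
$j\in\{1,\dots,c\}$, and let $G$ be given by Lemma~\ref{lemma:crit} with $g=y_j$
and $m=1$. Put $H=|G|_\bT$. By (\ref{eq:size}), we have $1+e\|F\|\leq2^{5T}$, so
$$\log H\leq5c\,e^{c-1}T+e^c.$$

If $(t,\ell(t))\in O$, then $\ell(t)$ is an isolated zero of the nonnegative
function $F(t,\cdot)$. It is thus the only minimizer over a small closed ball
centered at $\ell(t)$, and $G(t,\ell_j(t))=0$. This holds for a nonempty open
set of $t$, and hence identically. So $v-\ell_j(t)$ divides $G$. The irreducible
complex factors of $G$ have algebraic coefficients up to scaling, so $\ell_j$
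has algebraic coefficients.

Let $\ell_j^{(1)},\dots,\ell_j^{(N)}$ be the distinct conjugates of $\ell_j$.
Each $v-\ell_j^{(i)}$ divides $G$, so $N\leq e^c$. Let $a$ be the least positive
integer for which
$$Q=a\prod_{i=1}^N\bigl(v-\ell_j^{(i)}(t)\bigr)$$
has integer coefficients. Then $Q$ is primitive, so $G/Q$ has integer
coefficients by Gauss's lemma. Therefore
$$a\prod_{i=1}^N\Mah\bigl(v-\ell_j^{(i)}\bigr)=\Mah(Q)\leq\Mah(G)\leq H.$$
Every factor in the product is at least $1$. It follows that $a\leq H$, and that
all coefficients of each $a\,\ell_j^{(i)}$ have absolute value at most $H$.

The coefficient of $v^{N-1}$ in $Q$ is $-aN\av(\ell_j)$. Thus $\av(\ell_j)$ is
an integer polynomial divided by $aN$, where $aN$ and the coefficients of this
polynomial have absolute value at most $NH$. Using $\log e\leq T$ and
$e\leq2T$, we get
$$\log(NH)\leq cT+5c\,e^{c-1}T+e^c\leq8c\,e^{c-1}T.$$
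Multiplying the $c$ denominators gives $h(\phi)\leq8c^2e^{c-1}T+\log(k+1)$.
Since $d=e/2$ and $d\log(k+1)\leq T$, we obtain
$$T+d\,h(\phi)\leq(4c^2e^c+2)\,T\leq(4c^2+1)\,e^c\,T\leq5^ce^c\,T=T'.$$
Together with (\ref{eq:subst}), this proves the second statement.

For the first statement, let $(t,y)\in Y\cap\bQ^k$. Applying the $\bQ$-linear
map $\av$ to $y=\ell(t)$ gives $y=\av(\ell)(t)$, so $(t,y)=\phi(t)$. The
converse inclusion holds because $\phi$ has rational coefficients.
\end{proof}

The reduction stops at a set with an interior point. For such sets we need a
version of \cite[Thm.~4.1.2]{BPR96} with the exact exponent.

\begin{lemma}\label{lemma:open}
With Assumption~\ref{assume}, if $Y$ has an interior point, then it contains a
rational point of height at most $\bigl(6(k+1)(2d)^k+3\bigr)T$.
\end{lemma}

\begin{proof}
Discard any $P_i$ that is the zero polynomial, and choose $x^0\in Y$ at which no
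$P_i$ vanishes. After changing signs, all $P_i(x^0)$ are positive, and $Y$
contains every point at which all $P_i$ are positive.

Consider the form $x_0$ and the forms $x_0^dP_i(x/x_0)$. They are positive on
the open ray through $(1,x^0)$, which meets some facet of the cube
$[-1,1]^{k+1}$. Identify this facet with $[-1,1]^k$, and let $Q_0,\dots,Q_s$ be
the restrictions of the forms to it. These are integer polynomials of degree at
most $d$ with $\|Q_i\|\leq2^T$, and
$$\mu^*=\max_{w\in[-1,1]^k}\ \min_i\ Q_i(w)>0.$$
Put $e=2d$ and $H=2^{6(k+1)e^kT}$. We claim that $\mu^*\geq1/(2H)$.

Choose a maximizer $w^*$ at which as many as possible of the equalities
$Q_i(w)=\mu^*$ and $|w_j|=1$ hold. Let $I=\{i~|~Q_i(w^*)=\mu^*\}$. Fix the
coordinates with $|w_j^*|=1$ at their values in $w^*$, and let $y\in\bR^c$
denote the others. If $c=0$, then $\mu^*$ is a positive integer and the claim
holds. Suppose that $c\geq1$.

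Take a maximal linearly independent family among the polynomials $Q_i(y)-\mu$
with $i\in I$, and let $F(\mu,y)$ be the sum of their squares. There are at most
$2^{T+1}$ terms, so $\|F\|\leq2^{3T+3}$ and $1+e\|F\|\leq2^{6T}$.
Lemma~\ref{lemma:crit}, with $t=\mu$, $g=F$, and $m=e$, gives a polynomial
$G(\mu,v)$ with $|G|_\bT\leq H$.

The set
$$Z=\{y\in[-1,1]^c~|~Q_i(y)=\mu^*\hbox{ for }i\in I,\ \
Q_i(y)\geq\mu^*\hbox{ for }i\notin I\}$$
is compact and nonempty, and consists of maximizers. By the choice of $w^*$, it
lies in the open set
$$O=\{y\in(-1,1)^c~|~Q_i(y)>\mu^*\hbox{ for }i\notin I\}.$$
Moreover, $Z$ is the zero set of $F(\mu^*,\cdot)$ in $O$. Choose a compact set
$U\subset O$ whose interior contains $Z$, and let
$\rho(\mu)=\min_{y\in U}F(\mu,y)$.

The function $F(\mu^*,\cdot)$ vanishes on $Z$ and is positive on the boundary of
$U$. So for $\mu$ near $\mu^*$, all minimizers of $F(\mu,\cdot)$ over $U$ are
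interior, and $G(\mu,\rho(\mu))=0$. The function $\rho$ is continuous and
$\rho(\mu^*)=0$. For $\mu>\mu^*$ we have $\rho(\mu)>0$, since a zero of
$F(\mu,\cdot)$ in $U$ would be a point at which every $Q_i$ exceeds $\mu^*$.

Write $G=v^aG_1$, where $G_1(\mu,0)$ is not the zero polynomial. Letting $\mu$
decrease to $\mu^*$ shows that $G_1(\mu^*,0)=0$. The coefficients of
$G_1(\mu,0)$ are integers of absolute value at most $H$. Cauchy's root bound
gives $\mu^*\geq1/(H+1)$, which proves the claim.

On the cube, each $Q_i$ is Lipschitz with constant $d2^T$ for the maximum norm.
Choose an integer $q$ with $2d2^TH<q\leq4d2^TH$, and round $w^*$ to a point of
the cube with coordinates in $q^{-1}\bZ$. All $Q_i$ remain positive there.
Multiplying the corresponding point of the facet by $q$ gives an integer vector
$(p_0,\dots,p_k)$ with $p_0>0$ and $|p_j|\leq q$. The point
$(p_1,\dots,p_k)/p_0$ lies in $Y$ and has height at most
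$\log q\leq\log H+3T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y_0=Y$, $k_0=k$, and $T_0=T$. As long as $k_j\geq1$ and
$Y_j\subset\bR^{k_j}$ has no interior point, apply Lemma~\ref{lemma:mean} to
obtain $\phi_{j+1}$, $Y_{j+1}\subset\bR^{k_{j+1}}$, and
$T_{j+1}=(10d)^{k_j-k_{j+1}}T_j$. Every $Y_j$ contains a rational point, and the
$k_j$ decrease. So the process stops at a set $Y_r$ that either has an interior
point or equals $\bR^0$.

The injective map $\psi=\phi_1\circ\cdots\circ\phi_r$ sends the rational points
of $Y_r$ onto those of $Y$. The former affinely span $\bR^{k_r}$. Hence $k_r=f$,
the image of $\psi$ is the affine hull of $Y\cap\bQ^k$, and
$T_r=(10d)^{k-f}T$. Since $T_{j+1}\geq2T_j$, we have
$$h(\psi)\leq(T_1+\cdots+T_r)/2\leq T_r.$$
This proves the first statement, and also the second if $f=0$. If $f\geq1$,
apply Lemma~\ref{lemma:open} to $Y_r$ and map the resulting point by $\psi$. By
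(\ref{eq:subst}), its image has height at most
$$\bigl(6(f+1)(2d)^f+4\bigr)T_r\leq(6f+7)(2d)^f\,T_r\leq(26d)^f\,T_r
\leq(26d)^k\,T.$$
\end{proof}

\subsection{An algorithm}\label{Sec:Alg}

To turn this proof into an algorithm, we must compute $\av(\ell)$. It suffices
to find affinely independent points $(t,\ell(t))$ of $B$ with rational $t$,
because $\av(\ell)(t)=\av(\ell(t))$ for such $t$. The average of each coordinate
can be read from its own minimal polynomial, so no common number field is
needed.

Suppose that $Y\neq\emptyset$. Applying Proposition~\ref{prop:qe} to the set of
values of $|x|^2$ on $Y$ gives an integer $R$, with $\log R\leq Td^{O(k)}$, for
which $K=\{x\in Y~|~|x|<R\}$ is nonempty. The convex set $K$ also has affine
hull $B$. For $1\leq i\leq k$, let
$$w_i=\sup\{v_i~|~v\in K-K,\ v_1=\cdots=v_{i-1}=0\},$$
and call $i$ {\em free} if $w_i>0$. Equivalently, some vector parallel to $B$
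has its first nonzero entry in position $i$. Thus $B$ is a graph over the free
coordinates, which we take as $t$. Proposition~\ref{prop:qe}, applied to pairs
of points of $K$, computes the $w_i$ and shows that
$\log(1/w_i)\leq Td^{O(k)}$ for free $i$.

A {\em descent} is a sequence $K=K_0\supset K_1\supset\cdots\supset K_k$ built
as follows. If $i$ is not free, put $K_i=K_{i-1}$. If $i$ is free, choose a
rational number $\xi_i$ in the middle third of the interval of values of $x_i$
on $K_{i-1}$, and put $K_i=K_{i-1}\cap\{x_i=\xi_i\}$. By induction,
$x_1,\dots,x_i$ are constant on $K_i$. So $K_k$ is a single point of $Y$ whose
free coordinates are rational. The following lemma prevents the numbers $\xi_i$
from growing along a descent.

\begin{lemma}\label{lemma:descent}
In a descent, if $v\in K-K$ and $v_1=\cdots=v_i=0$, then $4^{-i}v\in K_i-K_i$.
In particular, the interval considered at a free index $i$ has length at least
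$4^{-k}w_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Each $K_i-K_i$ is convex
and contains $0$, so we may assume that $i$ is free. Write
$4^{-(i-1)}v=x-x'$ with $x,x'\in K_{i-1}$. Then $x_i=x_i'$, and by symmetry we
may assume that $x_i\geq\xi_i$.

Let $L$ be the length of the interval considered at step $i$. Choose
$z\in K_{i-1}$ with $z_i$ within $L/12$ of its left endpoint. Then
$\theta=(\xi_i-z_i)/(x_i-z_i)$ lies in $[1/4,1]$. The points $z+\theta(x-z)$ and
$z+\theta(x'-z)$ belong to $K_i$, and their difference is $\theta\,4^{-(i-1)}v$.
Hence $4^{-i}v\in K_i-K_i$.
\end{proof}

At each free index, the middle third therefore contains two dyadic numbers of
bit size $Td^{O(k)}$. The implied constant does not depend on the earlier
choices. We always choose $\xi_i$ of this size.

\begin{description}
\item[Procedure] \Rat$(\Phi)$
\item[Input] A formula $\Phi$ in $k\geq0$ variables that defines a convex set
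$Y$.
\item[Output] A point of $Y\cap\bQ^k$, or {\em none} if there is no such point.
\item[Begin]\
\begin{enumerate}
\item If $Y=\emptyset$, {\bf Return} {\em none}. Otherwise, if $k=0$,
{\bf Return} the point of $\bR^0$.
\item Compute $K$ and the free indices, and perform a descent. If all indices
are free, {\bf Return} its final point.
\item For each free index $i$, perform another descent that makes the same
choices as the first one before step $i$ and a different choice at step $i$.
\item\label{step:av} Apply $\av$ to the coordinates of the final points of all
these descents. Compute the affine map $\phi(t)=(t,\av(\ell)(t))$ through the
resulting points, with coefficients in lowest terms.
\item Substitute $\phi$ into $\Phi$ and clear denominators to obtain $\Phi'$.
If \Rat$(\Phi')$ is a point $t$, {\bf Return} $\phi(t)$. Otherwise,
{\bf Return} {\em none}.
\end{enumerate}
\end{description}

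\begin{theorem}\label{thm:alg}
With Assumption~\ref{assume}, \Rat\ is correct and uses $T^{O(1)}(sd)^{O(k)}$
bit operations. A point that it returns has height $Td^{O(k)}$.
\end{theorem}

\begin{proof}
The differences between the free coordinates of the later descents and those of
the first descent form a nonsingular triangular matrix. So the interpolation in
Step~\ref{step:av} has a unique solution, which is the map $\phi$ of
Lemma~\ref{lemma:mean}. That lemma proves correctness. It also shows that, in
all of the at most $k$ recursive calls, the formula has $s$ polynomials, degree
$d$, and size at most $(10d)^kT=Td^{O(k)}$.

Each call uses Proposition~\ref{prop:qe} $O(k^2)$ times. We impose equalities of
coordinates by substitution. The formulas involved then have at most $2k+1$
variables and $2s+O(1)$ polynomials, and they have size $Td^{O(k)}$ by
Lemma~\ref{lemma:descent}. Choosing the $\xi_i$, averaging, interpolating, and
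substituting take time polynomial in $s$ and $Td^{O(k)}$. This gives the running
time. The point found in the last call and the composite of the maps $\phi$ both
have height $Td^{O(k)}$, so the bound on the output follows from
(\ref{eq:subst}).
\end{proof}

\begin{example}
Consider the half-line
$$Y=\{(t,y)~|~(y-t-1)^2=2(2t-1)^2,\ \ y\geq t+1,\ \ 2t\geq1\}.$$
Only the first index is free. With $R=8$, two descents may end at
$(3/2,\,5/2+2\sqrt2)$ and $(5/4,\,9/4+\frac32\sqrt2)$. The averages are
$(3/2,5/2)$ and $(5/4,9/4)$, so $\phi(t)=(t,t+1)$ and $Y'=\{1/2\}$. The
procedure returns $(1/2,3/2)$. If $2t\geq1$ is replaced by $2t>1$, then $Y'$ is
empty and the procedure returns {\em none}.
\end{example}

\subsection{Polynomial space}\label{Sec:Space}

The procedure above factors polynomials of exponential degree, and factorization
over $\bQ$ is not known to admit fast parallel algorithms. For the decision
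problem, factorization can be avoided by enumerating candidates for the
conjugates.

\begin{theorem}\label{thm:pspace}
Given a formula that defines a convex set $Y\subset\bR^k$, with exponents
written in unary, one can decide in polynomial space whether
$Y\cap\bQ^k\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $N$ be the input length, and call a quantity {\em exponential} if it is
$2^{N^{O(1)}}$. By \cite{Bor}, it suffices to give a parallel algorithm that
runs in time $N^{O(1)}$ on exponentially many processors. The algorithm has at
most $k$ rounds, each of which removes one variable. When no variable is left,
it evaluates the formula. We describe a round for a formula of size $T$.

First use Proposition~\ref{prop:par} to reject if $Y$ is empty and to accept if
$Y$ has an interior point. In the remaining case, convexity shows that the
vectors $u\in\bR^{k+1}$ satisfying $u\cdot(1,x)=0$ for all $x\in Y$ form a
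nonzero linear space. This space contains a unique vector $u$ whose first
nonzero entry equals $1$ and is as far to the right as possible. After finding
that position by $k+1$ tests, we have a first-order definition of $u$ with one
quantifier block. Eliminating quantifiers, and multiplying the nonzero
polynomials in the result, gives for each $j$ a nonzero $p_j\in\bZ[z]$ with
$p_j(u_j)=0$.

Let $W$ be the smallest linear subspace that is defined over $\bQ$ and contains
$u$. Over $\bC$ it is spanned by the conjugates of $u$, since their span is
Galois invariant. Consider all $(k+1)\times(k+1)$ complex matrices whose entries
in column $j$ are roots of $p_j$, for every $j$. Let $V$ consist of $0$, $1$, and
the real numbers $\pm\Delta/\Delta'$, where $\Delta$ and $\Delta'\neq0$ are
minors of one such matrix. By Cramer's rule, the reduced row echelon basis of
$W$ has its entries in $V\cap\bQ$.

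The set $V$ is finite. It is defined by an existential formula with $O(k^2)$
real variables and exponentially many polynomials of exponential degree. So
Proposition~\ref{prop:par} yields a nonzero $p\in\bZ[z]$ that vanishes on $V$.
The rational roots of $p$ are integer multiples of the reciprocal of its leading
coefficient. They can therefore be listed by approximating all roots in parallel
\cite{Neff}, rounding, and testing by exact evaluation.

There are exponentially many matrices with $k+1$ columns, at most $k+1$ rows,
and entries in this list. For all of them in parallel, test whether $u$ lies in
the row space. Choose a matrix that passes the test and has as few rows as
possible. Its rows form a basis of $W$. Let $w$ be the first row. For
$x\in Y\cap\bQ^k$, the vectors orthogonal to $(1,x)$ form a subspace defined
over $\bQ$ that contains $u$. Hence $w\cdot(1,x)=0$. If this nonzero equation
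involves no variable, reject. Otherwise, use it to eliminate one variable. The
new set is convex, and it has a rational point exactly when $Y$ does.

The number and the degree of the polynomials in the formula do not increase. The
bit sizes in Proposition~\ref{prop:par} are linear in the input bit size. So a
round multiplies $T$ by an exponential factor that does not depend on $T$, and
$T$ remains exponential through all $k$ rounds. Each round thus takes parallel
time $N^{O(1)}$ on exponentially many processors.
\end{proof}

\section{Examples}\label{Sec:Examples}

\subsection{A matching lower bound}

The convex set defined by $x_1\geq2^\tau$ and $x_{i+1}\geq x_i^d$ requires
height $\tau d^{k-1}$, for every $d\geq2$. The following example supplies the
remaining factor of $d$.

\begin{proposition}\label{prop:lower}
Let $k\geq1$, and let $d\geq4$ and $\tau\geq8$ be even. There is a nonempty open
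convex set $Y\subset\bR^k$, defined by integer polynomials of degree at most $d$
with coefficients of absolute value at most $2^\tau$, all of whose rational
points have height at least $\frac14\tau(d/2)^k$.
\end{proposition}

\begin{proof}
Put $m=d/2$ and $a=2^{\tau/2}\geq16$. Define
$$g_1=ax_1-1,\qquad g_{i+1}=x_{i+1}-x_i^m\quad(1\leq i<k),\qquad
\Psi=\sum_{i=1}^kg_i^2-x_k^{2m},$$
and let $Y=\{x\in(0,2/a)^k~|~g_1(x)>0,\ \Psi(x)<0\}$. The common zero of the
$g_i$ lies in the box and satisfies $\Psi<0$. Increasing its first coordinate
slightly gives a point of $Y$.

On the box, all coordinates are less than $1/8$. The Jacobian matrix $J$ of
$(g_1,\dots,g_k)$ has diagonal $(a,1,\dots,1)$, and its only other nonzero
entries are the subdiagonal ones, of absolute value $mx_i^{m-1}\leq1/4$. Hence
$|Jv|\geq\frac34|v|$ for all $v$. The Hessian of $\Psi$ is $2J^TJ$ plus a
diagonal matrix with entries
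$$-2m(m-1)\,g_{i+1}\,x_i^{m-2}\quad(i<k),\qquad -2m(2m-1)\,x_k^{2m-2}.$$
These have absolute value at most $1/2$, whereas the eigenvalues of $2J^TJ$ are
at least $9/8$. So $\Psi$ is convex on the box, and $Y$ is convex.

Let $x\in Y$. Then $|g_i(x)|<x_k^m\leq x_k/8$ for all $i$. If $x_{i+1}\geq x_k$,
it follows that $x_{i+1}<2x_i^m\leq x_i$. By downward induction, these
inequalities hold for all $i<k$, and so $2x_{i+1}\leq(2x_i)^m$. Thus
$2x_k\leq(4/a)^{m^{k-1}}$, and
$$0<ax_1-1<x_k^m<(4/a)^{m^k}.$$
If $x_1$ is rational, its denominator exceeds $(a/4)^{m^k}$. Finally,
$\log(a/4)=\tau/2-2\geq\tau/4$.
\end{proof}

For these $d$ and $\tau$ with $\tau\geq d$, the worst-case height of the
smallest rational point therefore lies between $\frac14\tau(d/2)^k$ and
$\tau(52d)^k$. In particular, the running time in Theorem~\ref{thm:alg} is
optimal in $d$ up to the constant in the exponent, since the output must be
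written down.

\subsection{Linear matrix inequalities}

Let $M_0,\dots,M_k$ be symmetric $n\times n$ integer matrices, $n\geq2$, with
entries of absolute value at most $2^\tau$. Let
$M(x)=M_0+x_1M_1+\cdots+x_kM_k$. The algorithm of \cite{GSZ} decides whether
$M(x)\succeq0$ has a rational solution with
$(k\tau)^{O(1)}2^{O(\min(k,n)n^2)}n^{O(n^2)}$ bit operations.

\begin{corollary}\label{cor:lmi}
Let $\kappa=\min(k,n(n+1)/2)$. If $M(x)\succeq0$ has a rational solution, then it
has one of height at most
$$(26n)^\kappa\,n\bigl(\tau+\log n+\log(\kappa+1)\bigr).$$
A rational solution can be found, or shown not to exist, with
$(kn\tau)^{O(1)}n^{O(\kappa)}$ bit operations. The decision problem is in
{\rm PSPACE}.
\end{corollary}

\begin{proof}
Keep a maximal linearly independent family among $M_1,\dots,M_k$, and set the
other variables to zero. This preserves rational solvability and leaves at most
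$\kappa$ variables. A real symmetric matrix is positive semidefinite exactly
when, for each $j=1,\dots,n$, the sum of its principal $j\times j$ minors is
nonnegative. For $M(x)$, these sums have degree at most $n$ and norm at most
$(n(\kappa+1)2^\tau)^n$, and they can be computed by interpolation. Now apply
Theorems~\ref{thm:main} and~\ref{thm:alg}. The proof of
Theorem~\ref{thm:pspace} also applies: the parameters $k$, $s$, $d$, and $T$ are
polynomially bounded, and the sums of minors can be expanded in polynomial
parallel time on exponentially many processors.
\end{proof}

The factor $n^{O(\min(k,n^2))}$ is the one obtained by Porkolab and Khachiyan
\cite{PK} for solvability over the real numbers.

\subsection{Sums of squares over the rationals}

Let $p$ be an integer polynomial of degree $2\delta$ with coefficients of bit
size $\tau$, and let $N$ be the number of monomials of degree at most $\delta$
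in its variables. The Gram matrices of $p$ are the solutions of linear equations
that involve disjoint sets of entries. After multiplication by $2$, they form an
$N\times N$ integer pencil with entries of bit size $\tau+O(1)$. A rational
positive semidefinite Gram matrix exists exactly when $p$ is a sum of squares
over $\bQ$ \cite{PW,Hil}. By Corollary~\ref{cor:lmi}, this can be decided with
$\tau^{O(1)}N^{O(N^2)}$ bit operations, and also in space polynomial in $N$ and
$\tau$. If such a Gram matrix exists, there is one of height $\tau N^{O(N^2)}$.
The bound of \cite{GSZ} gives $\tau^{O(1)}2^{O(N^3)}$ operations.

\subsection{Sets defined with quantifiers}\label{Sec:Quant}

Suppose that a convex set $Y\subset\bR^k$ is defined by a first-order formula
with quantifier blocks of sizes $n_1,\dots,n_\omega$. By
\cite[Thm.~1.3.1]{BPR96}, it has a quantifier-free description of degree
$d^{\prod O(n_i)}$ with coefficients of bit size $\tau d^{O(k)\prod O(n_i)}$. So
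if $Y$ contains a rational point, Theorem~\ref{thm:main} gives one of height
$\tau d^{O(k)\prod O(n_i)}$. The bound in \cite{SZ} has $k^3$ in place of $k$.
The linear dependence on $k$ is again necessary: one block of $n$ universally
quantified variables can express all of the inequalities
$x_{i+1}\geq x_i^{d^n}$, which together with $x_1\geq2^\tau$ force height
$\tau d^{n(k-1)}$.

\section{Conclusion}

For $\tau\geq d$, the smallest rational point of a convex semi-algebraic set has
worst-case height $\tau\,\Theta(d)^k$. Up to a factor $C^k$, sets with
irrational affine hulls are thus no worse than open sets. The reason is that a
hull of codimension $c$ is controlled by a critical point problem in $c$
variables, and averaging its conjugates removes all $c$ of them. We have not
determined the best constant in the base, which lies between $1/2$ and $26$. We
also do not know whether the bound $n^{O(n^2)}$ for linear matrix inequalities
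is optimal, or whether their solvability over $\bQ$ reduces in polynomial time
to solvability over~$\bR$.

\end{document}
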